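\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\mathbb C}
\newcommand{\nz}{\mathbb Z}
\newcommand{\nk}{\mathbb K}
\newcommand{\vphi}{\varphi}
\newcommand{\hsl}[1]{\hat{\mathfrak{sl}}(#1)}
\newcommand{\Uq}[1]{U_q\bigl(\hsl{#1}\bigr)}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Orders of quantum current operators and a direct proof of
the condition of quantum integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ding and Miwa proved that
$x^\pm(z)x^\pm(q^{\pm2}z)\cdots x^\pm(q^{\pm2k}z)$ vanishes on the level $k$
integrable modules of $\Uq2$. We deduce this from the defining relations
and the representation theory of $U_q(\mathfrak{sl}(2))$, without vertex
operators, comultiplication or tensor products. If the product did not
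vanish, one commutator would produce weights whose degree grows at most
linearly, whereas integrability forces quadratic growth.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction.}

The currents $e(z)$ and $f(z)$ of $\hsl2$ are nilpotent on each integrable
highest weight module. At level $k$ one has
$$e(z)^{k+1}=f(z)^{k+1}=0,$$
the condition of integrability of Lepowsky and Primc \cite{LP}.

In Drinfeld's realization \cite{Dr} of $\Uq2$, these currents are replaced by
$x^+(z)$ and $x^-(z)$. Ding and Miwa \cite{DM} found that the condition
survives if the $k+1$ arguments are spread along a geometric progression of
ratio $q^{\pm2}$. Their proof ends with a short pigeonhole argument, but it
rests on three substantial results: the Frenkel--Jing construction of the
level one modules \cite{FJ}, the Drinfeld comultiplication, and the embedding
of a level $k$ module into a tensor power of Fock spaces formed with that
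comultiplication. The theorem has since been applied to difference equations
and semi-infinite constructions \cite{DF1}\cite{DF2}, to principal subspaces
\cite{Kz} and to quantum vertex algebras \cite{Kn1}. These papers quote it
from \cite{DM}, and we know of no other proof.

We give a proof which needs none of the three results. It also avoids
complete reducibility and the classical limit. The statements are Theorems
\ref{thm1} and \ref{thm2}, and the idea is the following. Put
$X_n(z)=x^+(z)x^+(q^2z)\cdots x^+(q^{2n-2}z)$ and fix a vector $v$. Unless
$n=k$, two modes of $x^-(z)$ suffice to recover $X_n(z)v$ from $X_{n+1}(z)v$.
So if $X_{k+1}(z)v\neq0$, all the later $X_n(z)v$ are nonzero, and their
orders in $z$ grow at most linearly in $n$. But the weights of an integrable
module lie inside a parabola, so the orders must grow at least quadratically.

The tools are familiar. Lemma \ref{lem} is the usual bound on weights, compare
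\cite[Proposition 11.4]{Ka}. The skew-symmetry behind Proposition \ref{prop1}
is standard in the study of correlation functions and shuffle algebras, see
\cite{E}. Products of currents along $q^2$-strings are studied in
\cite{DF1}\cite{DKP}\cite{Kz}\cite{Kn2}, and commutators of fused currents are
computed through correlation functions in \cite{FJMM}. Proposition \ref{prop2}
is a computation of this kind. It is modelled on the classical identity
$f_1e_{-1}^{n+1}v=(n+1)(k-n)e_{-1}^nv$ for the vacuum vector $v$. What we add
is the comparison of the two rates of growth.

We first bound the weights, then locate the poles and compute the commutator,
and then prove the two theorems together. We close with the case of $\Uq N$.

\section{}

We work over $\nk=\nc(q^{1/2})$. One may equally take $\nk=\nc$ and $q\neq0$
not a root of unity. We write $[j]=(q^j-q^{-j})/(q-q^{-1})$.

\begin{defn}\label{alg}
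The algebra $\Uq2$ is generated by central elements $q^{\pm c/2}$, inverse to
each other, and the coefficients of
$$x^\pm(z)=\sum_{l\in\nz}x^\pm_lz^{-l},\qquad
\vphi(z)=\sum_{l\leq0}\vphi_lz^{-l},\qquad
\psi(z)=\sum_{l\geq0}\psi_lz^{-l},$$
subject to
\begin{align*}
&\vphi_0\psi_0=\psi_0\vphi_0=1,\qquad
 [\vphi(z),\vphi(w)]=[\psi(z),\psi(w)]=0,\\
&g(q^cz/w)\,\vphi(z)\psi(w)=g(q^{-c}z/w)\,\psi(w)\vphi(z),\\
&\vphi(z)x^\pm(w)=g(q^{\mp c/2}z/w)^{\pm1}x^\pm(w)\vphi(z),\\
&\psi(z)x^\pm(w)=g(q^{\mp c/2}w/z)^{\mp1}x^\pm(w)\psi(z),\\
&(q-q^{-1})[x^+(z),x^-(w)]
 =\delta(q^{-c}z/w)\psi(q^{c/2}w)-\delta(q^cz/w)\vphi(q^{c/2}z),\\
&(z-q^{\pm2}w)x^\pm(z)x^\pm(w)=(q^{\pm2}z-w)x^\pm(w)x^\pm(z).
\end{align*}
Here $\delta(t)=\sum_{l\in\nz}t^l$, and $g(t)=(q^2t-1)/(t-q^2)$ is expanded at
$t=0$.
\end{defn}

\begin{defn}\label{mod}
Let $k\geq1$ be an integer. A level $k$ integrable module is a module
$V=\bigoplus_{h,d\in\nz}V_{h,d}$, with $V_{h,d}=0$ for $d<0$, such that

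(a) $q^{c/2}$ acts as $q^{k/2}$, and $\psi_0$ acts on $V_{h,d}$ as $q^h$;

(b) $x^\pm_l$ maps $V_{h,d}$ to $V_{h\pm2,d-l}$, and $\vphi_l,\psi_l$ map it to
$V_{h,d-l}$;

(c) $x^+_0$, $x^-_0$, $x^-_1$ and $x^+_{-1}$ are locally nilpotent.
\end{defn}

The operators in (c) are the Chevalley generators, up to invertible Cartan
factors. Thus the definition covers the integrable highest weight modules of
level $k$ and their direct sums, which is the setting of \cite{DM}. We call
$d$ the degree. The correlation functions of an operator $A$ are the matrix
coefficients $\langle v^*,Av\rangle$ with $v\in V$ and
$v^*\in\bigoplus V_{h,d}^*$.

Fix such a module $V$. To treat the two currents together, choose a sign and
set
\begin{gather*}
p=q^{\pm1},\qquad x(z)=x^\pm(z),\qquad y_m=x^\mp_m,\\
\Phi(z)=\vphi(p^{k/2}z),\qquad \Psi(z)=\psi(p^{-k/2}z),\qquad
G(t)=g(t)^{\mp1}=\frac{p^2-t}{1-p^2t}.
\end{gather*}
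For either sign, the last four lines of relations give, on $V$,
\begin{gather}
(z-p^2w)x(z)x(w)=-(w-p^2z)x(w)x(z),\label{xx}\\
x(z)\Phi(w)=G(w/z)\Phi(w)x(z),\qquad
\Psi(z)x(w)=G(w/z)x(w)\Psi(z),\label{xp}\\
(p-p^{-1})[y_m,x(z)]=(p^kz)^m\Phi(z)-(p^{-k}z)^m\Psi(z).\label{yx}
\end{gather}
To get (\ref{yx}), use the delta functions to write the arguments of $\vphi$
and $\psi$ in the variable of $x^\pm$, and take a coefficient in the other
variable.

Condition (c) enters only through the next lemma.

\begin{lemma}\label{lem}
If $V_{h,d}\neq0$, then $h^2-4kd\leq k^2$.
\end{lemma}

For the proof we recall a basic fact about $U_q(\mathfrak{sl}(2))$
\cite[Chapter 2]{Ja}. A weight module on which the generators $E,F$ are locally
nilpotent is a direct sum of finite-dimensional simple modules. Hence, for
$j\geq0$, $F^j$ is injective on the space of weight $j$, and $E^j$ on the
space of weight $-j$.

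By (\ref{yx}), we have $[x_0^+,x_0^-]=[h]$ and $[x^-_1,x^+_{-1}]=[k-h]$ on
$V_{h,d}$. So each of these two pairs gives such an action on $V$, and
$V_{h,d}$ has weight $h$ for the first and $k-h$ for the second. We argue by
induction on $d$. The first action shows that $V_{-h,d}\neq0$, so we may
assume $h\geq0$. If $h\leq k$, the inequality holds because $d\geq0$. If
$h>k$, then $(x_1^-)^{h-k}$ embeds $V_{h,d}$ in $V_{2k-h,\,d+k-h}$. This space
has smaller degree, and
$$(2k-h)^2-4k(d+k-h)=h^2-4kd.$$
The lemma follows.

\medskip

Next we locate the poles. Put $D_n=\prod_{1\leq i<j\leq n}(z_i-p^2z_j)$.

\begin{prop}\label{prop1}
For $v\in V_{h,d}$, the terms of any given total degree in the series
$D_n\,x(z_1)\cdots x(z_n)v$ form a Laurent polynomial in $z_1,\dots,z_n$.
\end{prop}

Indeed, by (\ref{xx}) the series changes sign when $z_i$ and $z_{i+1}$ are
exchanged, so it is skew-symmetric. The exponents of $z_n$ in it are at least
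$-d$, hence so are those of every $z_i$. Only finitely many such monomials
have a given total degree, which proves the proposition.

\medskip

For homogeneous $v$ and $v^*$, the correlation function of
$x(z_1)\cdots x(z_n)$ is homogeneous in the $z_i$. Thus all the correlation
functions of this product lie in the subring
$$R_n=\nk[z_1^{\pm1},\dots,z_n^{\pm1},D_n^{-1}]$$
of the field $\nk((z_1))\cdots((z_n))$, in which we expand in powers of
$z_j/z_i$ for $i<j$. The substitution
\begin{equation}\label{sub}
z_i=p^{2i-2}z
\end{equation}
sends each factor of $D_n$ to $p^{2i-2}(1-p^{2(j-i+1)})z\neq0$. It is
therefore a ring homomorphism $R_n\to\nk[z^{\pm1}]$. Applying it to each
homogeneous component of $x(z_1)\cdots x(z_n)v$, we define
$$X_n(z)=x(z)x(p^2z)\cdots x(p^{2n-2}z),\qquad X_0(z)=1.$$
For $v\in V_{h,d}$, the coefficient of $z^r$ in $X_n(z)v$ belongs to
$V_{h\pm2n,\,d+r}$. In particular $X_n(z)v\in V((z))$.

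\begin{prop}\label{prop2}
For $n\geq0$ and $m\in\nz$,
\begin{multline}\label{key}
(p-p^{-1})[y_m,X_{n+1}(z)]\\
=(p^kz)^m\,\Phi(z)X_n(p^2z)-(p^{2n-k}z)^m\,X_n(z)\Psi(p^{2n}z).
\end{multline}
\end{prop}

To see this, let $P=x(z_1)\cdots x(z_{n+1})$, and let $P_i$ be the same product
with $x(z_i)$ omitted. Commute $y_m$ with each factor by (\ref{yx}). Then move
$\Phi$ to the left and $\Psi$ to the right by (\ref{xp}). The result is
\begin{align*}
(p-p^{-1})[y_m,P]
={}&\sum_{i=1}^{n+1}(p^kz_i)^m\Bigl(\prod_{j<i}G(z_i/z_j)\Bigr)\Phi(z_i)P_i\\
&-\sum_{i=1}^{n+1}(p^{-k}z_i)^m\Bigl(\prod_{j>i}G(z_j/z_i)\Bigr)P_i\Psi(z_i).
\end{align*}
Take the matrix coefficient between $v^*$ and $v$. Since the degrees in $V$ are
bounded below, $v^*\Phi(z_i)$ and $\Psi(z_i)v$ are finite sums. So the
correlation functions of $\Phi(z_i)P_i$ and $P_i\Psi(z_i)$ lie in $R_{n+1}$, by
Proposition \ref{prop1}. The factors $G$ lie in $R_{n+1}$ too, and we may
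substitute (\ref{sub}) factor by factor. Now $G(z_{i+1}/z_i)$ becomes
$G(p^2)=0$. This leaves only $i=1$ in the first sum and $i=n+1$ in the second,
which is (\ref{key}).

\medskip

We can now prove the two theorems of Ding and Miwa.

\begin{thm}\label{thm1}
On an integrable $\Uq2$-module of level $k\geq1$, every correlation function of
$x^+(z_1)\cdots x^+(z_{k+1})$ vanishes when $z_{i+1}=q^2z_i$ for
$1\leq i\leq k$.
\end{thm}

\begin{thm}\label{thm2}
On the same modules, every correlation function of
$x^-(z_1)\cdots x^-(z_{k+1})$ vanishes when $z_i=q^2z_{i+1}$ for
$1\leq i\leq k$.
\end{thm}

The theorems say that $X_{k+1}(z)=0$, for the upper and the lower sign
respectively. Fix $v\in V_{h,d}$. Let $r_n$ be the order of $X_n(z)v$, that is,
the lowest exponent of $z$ in it, with $r_n=\infty$ if $X_n(z)v=0$.

Put $m=d+1$, so that $y_mv=y_{m+1}v=0$. From (\ref{key}) for $m+1$, subtract
$p^{2n-k}z$ times (\ref{key}) for $m$. The terms with $\Psi$ cancel, and on $v$
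we obtain
\begin{multline*}
(p-p^{-1})\bigl(y_{m+1}-p^{2n-k}z\,y_m\bigr)X_{n+1}(z)v\\
=(p^k-p^{2n-k})\,p^{km}z^{m+1}\,\Phi(z)X_n(p^2z)v.
\end{multline*}
The left side has order at least $r_{n+1}$. If $n\neq k$, the right side has
order exactly $r_n+m+1$, because $\Phi(z)$ is a power series in $z$ with
invertible constant term. Hence
\begin{equation}\label{step}
r_{n+1}\leq r_n+d+2\qquad(n\neq k).
\end{equation}

Suppose that $r_{k+1}$ is finite. By (\ref{step}), so is $r_n$ for every $n>k$.
The lowest coefficient of $X_n(z)v$ is then a nonzero vector of
$V_{h\pm2n,\,d+r_n}$, and Lemma \ref{lem} and (\ref{step}) give
$$(h\pm2n)^2\leq k^2+4k(d+r_n)
\leq k^2+4k\bigl(d+r_{k+1}+(n-k-1)(d+2)\bigr).$$
The left side is quadratic in $n$ and the right side is linear, so this fails
for large $n$. Therefore $X_{k+1}(z)v=0$, and both theorems are proved.

\medskip

Two further facts can be read off. If $v\neq0$, then $r_0=0$, and (\ref{step})
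shows that $X_n(z)v\neq0$ for $n\leq k$. So the number $k+1$ cannot be lowered.
Also, (\ref{key}) with $n=k$ now says that
$$\Phi(z)X_k(p^2z)=X_k(z)\Psi(p^{2k}z).$$
For the upper sign this is the difference equation which Ding and Feigin
\cite{DF1} obtained from the Drinfeld comultiplication.

We turn to $\Uq N$, with currents $x_i^\pm(z)$, $\vphi_i(z)$, $\psi_i(z)$ for
$1\leq i<N$, as in \cite{DM}.

\begin{thm}\label{thm3}
On an integrable highest weight $\Uq N$-module of level $k\geq1$, we have
$x_i^\pm(z)x_i^\pm(q^{\pm2}z)\cdots x_i^\pm(q^{\pm2k}z)=0$ for each $i$.
\end{thm}

The currents with index $i$ satisfy the relations of Definition \ref{alg}. The
only point to check in Definition \ref{mod} is the local nilpotency of
$x^+_{i,-1}$, whose weight $\beta$ is a negative real root. The set of weights
of an integrable module is invariant under the Weyl group
\cite[Proposition 5.2.7]{L}. So if $\mu+t\beta$ is a weight, then so is
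$s_\beta\mu-t\beta$. For fixed $\mu$ and large $t$, the latter is not below the
highest weight. Thus $x^+_{i,-1}$ is locally nilpotent, and Theorems \ref{thm1}
and \ref{thm2} apply.

\medskip

Besides its main results, the arXiv version of \cite{DM} ends with a vanishing
statement which also allows neighbouring indices in one product. We do not
include that case, because it fails as printed. It asserts in particular that
$x_1^+(z)x_2^+(w)$ vanishes at $z=qw$ when $k=1$. Take the level one module of
$\Uq3$ with highest weight $\Lambda_1$, highest weight vector $v$ and dual
vector $v^*$. Put $u=x^-_{2,0}x^-_{1,0}v$, so that $x^+_{1,0}x^+_{2,0}u=v$ and
$x^+_{1,0}u=0$. The defining relations give
$$(1-q^{-1}w/z)\langle v^*,x_1^+(z)x_2^+(w)u\rangle
=(q^{-1}-w/z)\langle v^*,x_2^+(w)x_1^+(z)u\rangle.$$
The left side is a power series in $w/z$ with constant term $1$, and the right
side is a power series in $z/w$. Both therefore equal $1$. Hence
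$\langle v^*,x_1^+(z)x_2^+(w)u\rangle=(1-q^{-1}w/z)^{-1}$, which is not zero at
$z=qw$.

\end{document}
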